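\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\frakD}{\mathfrak{D}}
\newcommand{\bt}{\mathbf{t}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\CG}{CG}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\BL}{BL}
\DeclareMathOperator{\wt}{wt}

\title[Compatible pairs and broken lines in rank 2]{A bijection between compatible pairs and broken lines for all rank 2 cluster algebras}
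\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The greedy basis of a rank-$2$ cluster algebra is a sum over compatible pairs, and the theta basis is a sum over broken lines. Cheung, Gross, Muller, Musiker, Rupel, Stella, and Williams proved that the two bases agree and asked for a weighted bijection explaining this. Burcroff and Lee found one in type $A_2$, in the Kronecker case, and for the broken lines of skew-symmetric cluster monomials that avoid the Badlands.

We give a weighted bijection for every rank-$2$ cluster algebra $\calA(b,c)$, every theta function, and every broken line, and more generally for arbitrary exchange polynomials. It is a recursive algorithm based on the involution principle, and it proves the equality of the two bases without assuming it. If $b\mid c$ or $c\mid b$, the same map is $q$-weighted for a weighting derived from the quantum wall-functions. For all other $(b,c)$, some theta function admits no $q$-weighted bijection.
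\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec: intro}

The positivity conjecture for the \emph{cluster algebras} of Fomin and Zelevinsky \cite{FZ} was settled by Lee--Schiffler \cite{LS} in the skew-symmetric case and by Gross--Hacking--Keel--Kontsevich \cite{GHKK} in geometric type. Each proof comes with its own objects to count. The first is tied to \emph{compatible pairs} on maximal Dyck paths, which Lee, Li, and Zelevinsky \cite{LLZ} used to expand the \emph{greedy basis} of the rank-$2$ cluster algebra $\calA(b,c)$. The second counts \emph{broken lines} in a scattering diagram and produces the \emph{theta basis}. An algebraic comparison of supports shows that the two counts agree.

\begin{thm}[{\cite[Theorem 1.1]{CGM}}]\label{thm: CGM}
For all $b,c\geq 1$, the greedy basis of $\calA(b,c)$ is its theta basis.
\end{thm}

Every broken line has a positive integer weight. A \emph{weighted bijection} sends each compatible pair to a broken line contributing to the same Laurent monomial, in such a way that the weight of a broken line is the size of its fiber.

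\begin{prob}[{\cite[Remark 5.6]{CGM}; see \cite[Problem 1.2]{BL}}]\label{prob: main}
Prove Theorem \ref{thm: CGM} by exhibiting a weighted bijection.
\end{prob}

The closest earlier work is that of Burcroff and Lee \cite{BL}, who solved Problem \ref{prob: main} for $\calA(1,1)$ and $\calA(2,2)$. For $\calA(r,r)$ with $r>2$ they treated the broken lines that belong to a cluster monomial and have negative angular momentum. Their maps also respect quantum weights. For $r>2$, none of the broken lines they treat enters the \emph{Badlands}, the cone in which the walls are dense.

Burcroff, Lee, and Mou \cite{BLM1,BLM2} later showed that the coefficients of all wall-functions count \emph{tight gradings}. Their argument compares the two expansions in degrees where a broken line can bend only once. They have recently related the tight gradings of the central wall to trees and $m$-Tamari intervals \cite{BLM3}. These results describe one wall at a time. To our knowledge, no rule has been given that extracts a sequence of bends from an arbitrary compatible pair.

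We give such a rule. A broken line crosses each wall with some intersection number $n$, and we \emph{decorate} the crossing with a list of $n$ tight gradings whose degrees add up to the bend.

\begin{thm}[see Theorem \ref{thm: main}]\label{thm: intro main}
Let $b,c\geq 1$ and $d\in\Z^2$, and let $Q$ be a generic point of the first quadrant. The algorithm of Section \ref{sec: bijection} is a bijection from the compatible pairs of the greedy element $x[d]\in\calA(b,c)$ to the decorated broken lines with initial exponent $-d$ and endpoint $Q$. The number of decorations of a broken line is its weight.
\end{thm}

\begin{cor}
Forgetting decorations gives a weighted bijection for every theta function of every $\calA(b,c)$. This solves Problem \ref{prob: main}.
\end{cor}

We prove Theorem \ref{thm: intro main} for Rupel's compatible gradings \cite{Rup1}, with the coefficients of the exchange polynomials kept as indeterminates, so it also covers generalized cluster algebras. The proof does not use mutation, Theorem \ref{thm: CGM}, or the tight grading formula \cite[Theorem 1.2]{BLM2}. The last two are consequences of it.

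The algorithm is assembled from three moves. The first erases the values on the free edges of a graded path. The second recognizes a grading on one of two special paths as a single tight grading. The third multiplies two decorated broken lines by cutting and joining their lists. The moves are combined using the involution principle of Garsia and Milne \cite{GM}, in the form given by Gordon \cite{Gor}. Thus the bijection is explicit in the sense of those papers: it is a deterministic recursion that never matches two sets by counting them. It is not a closed formula, and we make no claim about its running time.

In the quantum setting one assigns an integer $w_q$ to each compatible pair. Following \cite{BL}, a map is a \emph{$q$-weighted bijection} if the powers $q^{w_q}$ in each fiber add up to the quantum weight of the broken line.

\begin{thm}[see Theorems \ref{thm: quantum} and \ref{thm: sharp}]\label{thm: intro quantum}
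If $b\mid c$ or $c\mid b$, and in particular for every $\calA_q(r,r)$, our map is a $q$-weighted bijection for all $d$ with respect to the weighting of Definition \ref{defn: wq}. For all other $(b,c)$, there is a $d$ for which no weighting admits a $q$-weighted bijection.
\end{thm}

The first half of Theorem \ref{thm: intro quantum} is not purely combinatorial. It rests on positivity theorems of Davison--Mandel \cite{DM} and Tang \cite{Tang}, and the exponent attached to a single tight grading is read from the quantum wall-function. We do not claim that our weighting agrees with Rupel's \cite{Rup2}, which is the one used in \cite{BL} for cluster monomials.

Section \ref{sec: prelim cp} recalls compatible pairs and gradings, and Section \ref{sec: blocks} decomposes them into free edges and blocks. Section \ref{sec: prelim bl} recalls broken lines. In Section \ref{sec: decorations} we decorate and multiply them. The bijection is built in Section \ref{sec: bijection}, and Section \ref{sec: quantum} treats quantum weights.

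\section{Preliminaries: Compatible Pairs}\label{sec: prelim cp}

Let $\N=\Z_{\geq0}$. For $u,v\in\R^2$ put $u\wedge v=u_1v_2-u_2v_1$. We write $u\leq v$ if $u_i\leq v_i$ for both $i$, and $u\ll v$ if $u_i<v_i$ for both $i$. For nonzero $u,v\in\N^2$ we write $u\prec v$ if $u\wedge v>0$, that is, if $u$ has the smaller slope, and $u\preceq v$ if $u\wedge v\geq 0$. Let $W$ be the set of primitive vectors in $\N^2$.

\subsection{Maximal Dyck Paths}

For $d\in\N^2$, the \emph{maximal Dyck path} $\calP(d)$ is the highest path of unit east and north steps from $0$ to $d$ that stays weakly below the segment $[0,d]$. If $d\gg0$, the vertices $A$ of its periodic extension satisfy
\begin{equation}\label{eq: balance}
A\wedge d\geq 0,\qquad\text{and}\qquad (A+(0,1))\wedge d<0\ \text{ if a horizontal edge starts at }A.
\end{equation}
We regard $\calP(d)$ as a cycle. A \emph{subpath} is a run of between $1$ and $d_1+d_2$ consecutive edges, with a specified first edge. Prefixes and suffixes are always nonempty. We write $|I|_1$ and $|I|_2$ for the numbers of horizontal and vertical edges of a subpath $I$.

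Reading $\calP(d_1,d_2)$ backwards and exchanging east with north gives $\calP(d_2,d_1)$. We call this symmetry, together with the exchange of the two coordinates, \emph{transposition}.

For $w\in W$ with $w\gg0$, let $e\in\N^2$ be the unique vector with $w\wedge e=1$ and $0\leq e_1<w_1$, and put $E_N=Nw+e$. Part (a) below is the standard factorization of Christoffel words \cite{BLRS}.

\begin{lem}\label{lem: EN}
Let $N>k\geq0$.
\begin{enumerate}
\item[(a)] The path $\calP(E_N)$ is the concatenation $\calP(w)^N\calP(e)$.
\item[(b)] If $s\in\N^2$ is nonzero, $s\leq kw$, and $s\prec E_N$, then $s\preceq w$.
\end{enumerate}
\end{lem}
\begin{proof}
On the triangle with vertices $0,Nw,E_N$, the function $w\wedge\cdot$ takes values in $[0,1]$. So the only lattice points of the triangle are $E_N$ and those on the side $[0,Nw]$, which gives (a). For (b), write $s=(s\wedge E_N)w+(w\wedge s)E_N$. If both coefficients were positive, we would have $s\geq E_N\gg kw$.
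\end{proof}

\subsection{Compatible Pairs and Gradings}

A \emph{grading} $\omega$ gives each edge of $\calP(d)$ a value in $\N$. For a subpath $I$, set
$$\deg I=\Big(\sum_{\nu\in I\text{ vertical}}\omega(\nu),\ \sum_{\eta\in I\text{ horizontal}}\omega(\eta)\Big),\qquad (\delta_1(I),\delta_2(I))=(|I|_1,|I|_2)-\deg I.$$
The \emph{degree} of $\omega$ is the degree of the whole path. Its \emph{weight} is
$$\wt(\omega)=\prod_{\nu\text{ vertical}}p_{1,\omega(\nu)}\prod_{\eta\text{ horizontal}}p_{2,\omega(\eta)},$$
where $p_{1,0}=p_{2,0}=1$ and the other $p_{i,k}$ are indeterminates.

\begin{defn}
An \emph{obstruction} is a subpath with at least two edges such that $\delta_2<0$ on all its proper prefixes and $\delta_1<0$ on all its proper suffixes. A grading is \emph{compatible} if it has no obstruction. Let $\CG(d,u)$ be the set of compatible gradings of degree $u$ on $\calP(d)$.
\end{defn}

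An obstruction begins with a horizontal edge and ends with a vertical edge, both of positive value. The usual definition \cite{LLZ,Rup1} requires each subpath from a horizontal edge to a vertical edge to have a proper prefix with $\delta_2=0$ or a proper suffix with $\delta_1=0$. It is equivalent to ours, because $\delta_2$ is at most $0$ on the first edge and rises by at most $1$ with each further edge, and similarly for $\delta_1$ read backwards.

A \emph{compatible pair} $(S_1,S_2)$ for $\calA(b,c)$ is a compatible grading with value $c$ on a set $S_1$ of horizontal edges, value $b$ on a set $S_2$ of vertical edges, and value $0$ elsewhere. Equivalently, its weight is a monomial in $p_{1,b}$ and $p_{2,c}$. Let $[d]_+=(\max(d_1,0),\max(d_2,0))$.

\begin{thm}[{\cite[Theorem 1.11]{LLZ}}]\label{thm: LLZ}
For $d\in\Z^2$, the greedy element $x[d]\in\calA(b,c)$ equals $x^{-d}\sum x_1^{b|S_2|}x_2^{c|S_1|}$, summed over the compatible pairs on $\calP([d]_+)$.
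\end{thm}

\section{Free Edges and Blocks in Compatible Gradings}\label{sec: blocks}

Throughout this section $d\gg0$. The material is a reformulation of the theory of shadows \cite{LLZ,Rup1,BLM2}. We include proofs so that the bijection is self-contained.

\subsection{Free Edges}

\begin{defn}
A horizontal edge is \emph{free} if $\delta_1>0$ on every subpath starting with it. A vertical edge is \emph{free} if $\delta_2>0$ on every subpath ending with it. Let $\Sh^-(d,u)$ (resp.\ $\Sh^+(d,u)$) consist of the gradings in $\CG(d,u)$ that vanish on all free horizontal (resp.\ vertical) edges.
\end{defn}

Transposition exchanges $\Sh^-$ and $\Sh^+$, so we state most results for $\Sh^-$ only. The set of free horizontal edges depends only on the values of the vertical edges.

\begin{lem}\label{lem: free}
A grading of degree $u$ with $u_1\leq d_1$ has exactly $d_1-u_1$ free horizontal edges. Changing the values on these edges does not affect compatibility.
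\end{lem}
\begin{proof}
The values of $\delta_1$ on single edges form a cyclic sequence of integers that are at most $1$ and have sum $d_1-u_1$. By the cycle lemma \cite{DvM}, exactly $d_1-u_1$ rotations of this sequence have all partial sums positive. Each such rotation starts with a horizontal edge.

An obstruction has $\delta_1<0$ on its proper suffixes, and hence $\delta_1\leq0$ on all its suffixes. It therefore contains no free horizontal edge, and it remains an obstruction when the values on those edges are changed.
\end{proof}

For $\omega\in\CG(d,u)$, let $\omega^-$ be obtained by setting the values on the free horizontal edges to $0$, and let $\bt^-(\omega)$ list the erased values from left to right. When $u_1\leq d_1$, Lemma \ref{lem: free} shows that $\omega\mapsto(\omega^-,\bt^-(\omega))$ is a bijection
\begin{equation}\label{eq: erase}
\CG(d,u)\longrightarrow\bigsqcup_{j=0}^{u_2}\Sh^-(d,u-(0,j))\times\{\bt\in\N^{d_1-u_1}:\bt\text{ has sum }j\}.
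\end{equation}

\subsection{Blocks}

\begin{defn}
A \emph{block} is a graded subpath $I$ with at least two edges such that $\delta_1(I)=0$, $\delta_1>0$ on all proper prefixes of $I$, and $I$ contains no obstruction.
\end{defn}

A block has $\delta_1<0$ on its proper suffixes, so it runs from a horizontal edge to a vertical edge. Whether $I$ is a block does not depend on anything outside $I$.

\begin{lem}\label{lem: blocks}
Let $u_1\leq d_1$. A grading of degree $u$ lies in $\Sh^-(d,u)$ if and only if it vanishes outside a union of disjoint blocks.
\end{lem}
\begin{proof}
Let $\omega\in\Sh^-(d,u)$. If $u_1<d_1$, cut the cycle before each free horizontal edge $\eta$. This gives $d_1-u_1$ subpaths $\eta J$, each with $\delta_1\geq1$, and these values add up to $d_1-u_1$. So each nonempty $J$ has $\delta_1(J)=0$ and $\delta_1\geq0$ on its prefixes. If $u_1=d_1$, we obtain one such $J$ by cutting the cycle where the partial sums of $\delta_1$ are smallest. Now cut each $J$ after every prefix with $\delta_1=0$. Each piece is a block or a vertical edge of value $0$.

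Conversely, suppose $\omega$ vanishes outside disjoint blocks. A horizontal edge of a block starts a suffix with $\delta_1\leq0$, so it is not free. Suppose $J$ is an obstruction. Its last edge has positive value, so it ends a prefix $I'$ of some block. Since $\delta_1(I')\geq0$, the path $I'$ is not a proper suffix of $J$. Hence $J$ lies in $I'$, which is impossible.
\end{proof}

\begin{lem}\label{lem: slope}
Every block $I$ on $\calP(d)$ satisfies $\deg I\prec d$.
\end{lem}
\begin{proof}
Write $I=I'\nu$, where $\nu$ is the last edge. Suppose $\delta_2(I')<0$, and let $J$ be the shortest suffix of $I'$ with $\delta_2(J)<0$. By minimality, $\delta_2<0$ on every prefix of $J$, so $J\nu$ is an obstruction in $I$. This contradiction shows that $\delta_2(I)\geq1$. Therefore $\deg I=(|I|_1,j)$ with $j\leq|I|_2-1$. Applying \eqref{eq: balance} to the two endpoints of $I$ gives $(|I|_1,|I|_2-1)\wedge d>0$, and so $\deg I\wedge d>0$.
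\end{proof}

\begin{cor}\label{cor: support}
Let $u\in\N^2$ be nonzero.
\begin{enumerate}
\item[(a)] If $u_1\leq d_1$ and $\Sh^-(d,u)\neq\emptyset$, then $u\prec d$. If $u_2\leq d_2$ and $\Sh^+(d,u)\neq\emptyset$, then $u\succ d$.
\item[(b)] If $u\geq d$, then $\CG(d,u)=\emptyset$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) follows from the last two lemmas and transposition. For (b), take $\omega\in\CG(d,u)$ and lower its vertical values until their sum is $d_1$. This creates no obstruction. The result has no free horizontal edge, so (a) gives $(d_1,u_2)\prec d$. Thus $u_2<d_2$, a contradiction.
\end{proof}

\subsection{Tight Gradings}

\begin{defn}\label{defn: tight}
Let $w\in W$ with $w\gg0$, and let $k\geq0$. A \emph{tight grading} of degree $kw$ is a grading of that degree on the non-cyclic path $\calP(w)^{k+1}\calP(e)\calP(w)^{k+1}$ that vanishes outside a union of disjoint blocks. Let $\calT_w$ be the set of these gradings over all $k$.

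For the two axes, put $\calT_{(1,0)}=\calT_{(0,1)}=\N$. The element $k$ has degree $(k,0)$ and weight $p_{1,k}$ in the first set, and degree $(0,k)$ and weight $p_{2,k}$ in the second.
\end{defn}

Each $\calT_w$ is finite in every degree. It has one element of degree $0$, which we call \emph{trivial}. By the next proposition, these are the tight gradings of \cite{BLM1,BLM2}.

\begin{prop}\label{prop: tight}
For $N\geq 2k+2$, extension by zero identifies the tight gradings of degree $kw$ with $\Sh^-(E_N,kw)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem: EN}(a), the path in Definition \ref{defn: tight} is a subpath of the cycle $\calP(E_N)$. By Lemma \ref{lem: blocks}, it suffices to show that it contains each of the disjoint blocks of any $\omega\in\Sh^-(E_N,kw)$.

The degrees of these blocks are $\preceq w$ by Lemmas \ref{lem: slope} and \ref{lem: EN}(b). They add up to $kw$, so each is a multiple of $w$. By Lemma \ref{lem: slope} with $d=Nw$, none of the blocks lies inside $\calP(w)^N$. Thus each contains an edge of $\calP(e)$. Each also has at most $kw_1$ horizontal edges, so it cannot contain $k+1$ whole copies of $\calP(w)$.
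\end{proof}

\begin{exmp}\label{exmp: tight}
Let $b=c=3$ and $w=(1,1)$. Write $h,v$ for horizontal and vertical edges of value $0$, and $H,V$ for those of value $3$. The path is $\cdots hvhv\,v\,hvhv\cdots$. It carries three tight compatible pairs of degree $(3,3)$, given by the blocks $HvhvhvV$, $HvhvvhV$, and $HvvhvhV$.
\end{exmp}

\section{Preliminaries: Scattering Diagrams and Broken Lines}\label{sec: prelim bl}

We use the $\mathbf d$-vector conventions of \cite{CGM,BL}.

\subsection{Scattering Diagrams}

Let $P_i=\sum_{k\geq0}p_{i,k}x_i^k$. By a \emph{scattering diagram} we mean a family $(f_w)_{w\in W}$, where $f_w$ is a power series in $x^w$ with constant term $1$, and $f_{(1,0)}=P_1$, $f_{(0,1)}=P_2$. The \emph{wall} $w$ is the line $\R w$ for these two vectors, and the ray $\R_{\leq0}w$ otherwise.

A path crossing the wall $w$ acts by $x^m\mapsto x^mf_w^{\,n\cdot m}$, where $n$ is the primitive normal vector pointing against the direction of travel. The diagram is \emph{consistent} if the ordered product of these automorphisms around the origin is the identity. There is exactly one consistent diagram \cite{KS}, \cite[Theorem 1.4]{GPS}, and we call it $\frakD$. Specializing to $P_1=1+x_1^b$ and $P_2=1+x_2^c$ gives the diagram $\frakD_{b,c}$ of $\calA(b,c)$.

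\subsection{Broken Lines}

Fix a point $Q\gg0$ that is \emph{generic}, meaning that its slope is irrational.

\begin{defn}
A \emph{broken line} with initial exponent $-d\neq0$ is a piecewise linear path $\gamma:(-\infty,0]\to\R^2\setminus\{0\}$ with initial velocity $d$, endpoint $Q$, and finitely many bends. Each bend occurs at a transversal crossing of a wall $w$ and changes the velocity from $v$ to $v-s$, where $s\in\N w$ and the coefficient $[x^s]f_w^{|w\wedge v|}$ is nonzero. The \emph{weight} $\wt(\gamma)$ is the product of these coefficients, and $\deg\gamma$ is the sum of the vectors $s$.
\end{defn}

The \emph{theta function} with initial exponent $-d$ is $\sum_\gamma\wt(\gamma)x^{-d+\deg\gamma}$. For $d=0$ we allow a single constant broken line of weight $1$.

\subsection{Angular Momentum}

The \emph{angular momentum} $\gamma(t)\wedge\gamma'(t)$ is constant along a broken line \cite[Lemma 5.3]{CGM}, since each bend is parallel to the position at which it occurs. For a broken line of degree $u$ it equals $Q\wedge(d-u)$. This is nonzero when $d\neq0$, because a transversal bend cannot make the velocity zero. The line turns clockwise around the origin if this number is negative, and counterclockwise if it is positive.

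For $d\gg0$ we define two ordered sets of walls, called \emph{routes}:
\begin{itemize}
\item $R^-(d)$ consists of all $w\prec d$ in order of decreasing slope, followed by $(0,1)$;
\item $R^+(d)$ consists of all $w\succ d$ in order of increasing slope, followed by $(1,0)$.
\end{itemize}

\begin{lem}\label{lem: sign}
Let $d\gg0$ and $s\in\N^2$. If $s_1<d_1$, and $s=0$ or $s\prec d$, then $d-s\gg0$ and $d-s\succeq d$. If $s_2<d_2$, and $s=0$ or $s\succ d$, then $d-s\gg0$ and $d-s\preceq d$.
\end{lem}
\begin{proof}
In the first case $s_2d_1\leq s_1d_2<d_1d_2$ and $d\wedge(d-s)=s\wedge d\geq0$. The second case is the transpose.
\end{proof}

The next statement holds in any scattering diagram.

\begin{prop}\label{prop: itinerary}
Let $d\gg0$ and $Q\wedge(d-u)<0$. If $u_1\geq d_1$, there is no broken line of degree $u$. If $u_1<d_1$, recording the bends identifies the broken lines of degree $u$ with the families $(s_w)_{w\in R^-(d)}$, $s_w\in\N w$, that have sum $u$ and for which
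$$\prod_w\,[x^{s_w}]f_w^{|w\wedge v_w|}\neq0,\qquad\text{where }v_w=d-\sum_{w'\text{ before }w}s_{w'}.$$
This product is the weight. The transposed statement holds when $Q\wedge(d-u)>0$.
\end{prop}
\begin{proof}
Put $\ell=Q\wedge(d-u)$. A broken line of degree $u$ comes from the direction $-d$ and turns clockwise. It crosses the rays $\R_{\leq0}w$ with $w\prec d$ in order, and then enters the first quadrant through the positive $y$-axis. If it went on to cross the positive $x$-axis, the second coordinate of its velocity would be negative from then on, and it could not return to $Q$. So its route is $R^-(d)$. Its final velocity has positive first coordinate, which means $u_1<d_1$.

Conversely, take a family $(s_w)$ with $u_1<d_1$. By Lemma \ref{lem: sign}, $w\wedge v_w>0$ for $w\prec d$, and $v_{(0,1)}$ has positive first coordinate. Hence each of the rays above contains exactly one point $A$ with $A\wedge v_w=\ell$, and the broken line must cross there. List these points for the two axes and for the walls with $s_w\neq0$, followed by $Q$. Consecutive points $A,A'$ satisfy $A\wedge v=A'\wedge v=\ell$, where $v$ is the velocity prescribed between them. So $A'=A+tv$ for some $t$, and $t>0$ because $t\ell=A\wedge A'<0$. Joining the points gives the required broken line.
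\end{proof}

\section{Decorations of Broken Lines}\label{sec: decorations}

\subsection{Decorated Broken Lines}

Let $\frakD^{\calT}$ be the scattering diagram with
$$f_w=\sum_{\tau\in\calT_w}\wt(\tau)x^{\deg\tau}.$$
We will see in Proposition \ref{prop: consistent} that $\frakD^{\calT}=\frakD$, but we do not use this before then.

\begin{defn}
A \emph{decoration of a vector $v$ along an ordered set $R$ of walls} assigns to each $w\in R$ a list $\bt_w$ of elements of $\calT_w$, with finitely many nontrivial entries in total. The list $\bt_w$ must have length $|w\wedge v_w|$, where
$$v_w=v-\sum_{w'\text{ before }w}\deg\bt_{w'}$$
is the \emph{current vector} at $w$. The degree of a list or a decoration is the sum of the degrees of its entries, and its weight is the product of their weights.

For $d\gg0$, let $\BL^\pm(d,u)$ be the set of decorations of $d$ along $R^\pm(d)$ of degree $u$. We use $\BL^-(d,u)$ only when $u_1<d_1$, and $\BL^+(d,u)$ only when $u_2<d_2$. Let $L^\pm(d,u)\subseteq\BL^\pm(d,u)$ consist of the decorations whose last list has only trivial entries.
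\end{defn}

Take the sign of $Q\wedge(d-u)$. By Proposition \ref{prop: itinerary}, replacing each list by its degree maps $\BL^\pm(d,u)$ onto the broken lines of degree $u$ in $\frakD^\calT$, and the weights in the fiber over $\gamma$ add up to $\wt(\gamma)$. We call the elements of this fiber the \emph{decorations of $\gamma$}.

In degree at most $u$, only the walls in the finite set $W_u=\{w\in W:w\leq u\}$ can carry nontrivial entries. We may therefore drop the other walls from a route. In particular, $\BL^\pm(d,u)$ is finite.

\subsection{Products of Decorated Broken Lines}

Fix $u\gg0$. Call a pair of lattice vectors $(a,D)$ \emph{admissible} if $a,D\gg u$ and the closed cone spanned by $D$ and $a+D$ contains no element of $W_u$.

For such a pair, let $M=(w^1,\dots,w^m)$ list the elements of $W_u$ with slope strictly between those of $D$ and $a$, starting from the side of $D$. Let $\overline M$ be the reversed sequence, and let $B$ be the set of decorations of $a$ along $\overline M$ of degree at most $u$. For $\beta\in B$ put
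$$d_\beta=a+D-\deg\beta,\qquad u_\beta=u-\deg\beta,$$
so that $d_\beta\gg u_\beta$. The following is a bijective form of a special case of the multiplication rule for theta functions \cite[Section 6]{GHKK}. What matters is that the same set $B$ serves for both signs.

\begin{prop}\label{prop: product}
For an admissible pair $(a,D)$, cutting and joining lists gives weight-preserving bijections
$$\mu^\pm:\bigsqcup_{0\leq s\leq u}\BL^\pm(a,s)\times\BL^\pm(D,u-s)\longrightarrow\bigsqcup_{\beta\in B}\BL^\pm(d_\beta,u_\beta).$$
\end{prop}
\begin{proof}
We use nothing about $\calT_w$ except that its degrees lie in $\N w$. So we may transpose and assume $a\succeq D$. Then $D\preceq a+D\prec w^i\prec a$ for all $i$. For $\beta\in B$, Lemma \ref{lem: sign} gives $a-\deg\beta\succeq a$ and $d_\beta\preceq a+D$. Hence $D\preceq d_\beta\preceq a+D$, and $d_\beta$ has the same routes in $W_u$ as $D$.

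Let $R^-$ list the $w\in W_u$ with $w\prec D$ by decreasing slope, followed by $(0,1)$. Let $R^+$ list the $w\in W_u$ with $w\succeq a$ by increasing slope, followed by $(1,0)$. The routes are then as follows.
$$\begin{array}{c|cc}
 & - & +\\ \hline
a & \overline M R^- & R^+\\
D\text{ and }d_\beta & R^- & MR^+
\end{array}$$
If a wall is parallel to $a$, it comes first in $R^+$ and the list of $a$ there has length $0$, so including it is harmless.

\emph{Merging.} Consider decorations of $a$ and $D$ of the same sign and of total degree at most $u$. By Lemma \ref{lem: sign}, both current vectors are $\gg0$ at every wall $w$ of $R^\pm$. Before the last wall, they are both $\succ w$ in the case of $R^-$, and both $\preceq w$ in the case of $R^+$. So at every wall of $R^\pm$ the current vectors $v,V$ satisfy
$$|w\wedge v|+|w\wedge V|=|w\wedge(v+V)|.$$
Concatenating the two lists at each wall of $R^\pm$ therefore produces a single decoration along $R^\pm$, with current vectors $v+V$. The displayed equality at $w$ depends only on the lists before $w$. So we can undo the operation, in exactly one way, by cutting the lists one after another in the order of $R^\pm$.

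\emph{The map $\mu^-$.} Let $\beta$ be the part of the decoration of $a$ along $\overline M$. Merging along $R^-$ gives an element of $\BL^-(d_\beta,u_\beta)$.

\emph{The map $\mu^+$.} Let $\alpha=(\alpha_1,\dots,\alpha_m)$ be the part of the decoration of $D$ along $M$. Merging along $R^+$ gives a decoration of $a+D-\deg\alpha$. It remains to find a bijection, preserving total degree and weight, between these $\alpha$ and the pairs $(\beta,\sigma)$ of total degree at most $u$, where $\beta\in B$ and $\sigma$ is a decoration of $d_\beta$ along $M$.

Write $\beta_i$ and $\sigma_i$ for the lists at $w^i$. We claim that concatenation, $\alpha_i=\beta_i\sigma_i$, is such a bijection. The current vectors of $\beta$ and $\alpha$ at $w^i$ are
$$v^i=a-\sum_{j>i}\deg\beta_j,\qquad V^i=D-\sum_{j<i}\deg\alpha_j,$$
and that of $\sigma$ is $v^i+V^i-\deg\beta_i$. By Lemma \ref{lem: sign}, the prescribed lengths of $\beta_i$ and $\alpha_i$ are $w^i\wedge v^i$ and $V^i\wedge w^i$. The second minus the first is
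$$(v^i+V^i)\wedge w^i=\Big(a+D-\sum_{j<i}\deg\alpha_j\Big)\wedge w^i+\sum_{j>i}w^i\wedge\deg\beta_j.$$
The vector in large parentheses is $\preceq a+D\prec w^i$ by Lemma \ref{lem: sign}, and the last sum is nonnegative. So the difference is positive. As $\deg\beta_i$ is parallel to $w^i$, it is the prescribed length of $\sigma_i$.

Thus concatenation sends $(\beta,\sigma)$ to a valid $\alpha$. The computation at $w^i$ uses only $\alpha$ and $\beta_{i+1},\dots,\beta_m$. So every $\alpha$ comes from exactly one pair, found by taking $\beta_i$ to be the first $w^i\wedge v^i$ entries of $\alpha_i$ for $i=m,m-1,\dots,1$.
\end{proof}

\section{A Bijection for the Rank 2 Theta Basis}\label{sec: bijection}

All bijections in this section preserve weights.

\subsection{Subtracting Bijections}

\begin{lem}[\cite{GM,Gor}]\label{lem: subtract}
Let $F:A\sqcup C\to A'\sqcup C'$ and $G:C\to C'$ be bijections of finite sets. Given an element of $A$, apply $F$, and then apply $F\circ G^{-1}$ for as long as the result lies in $C'$. This defines a bijection $F\ominus G:A\to A'$.
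\end{lem}
\begin{proof}
Draw an edge for each pair matched by $F$ or by $G$. The elements of $A$ and $A'$ lie on one edge, and all others lie on two. So the component of an element of $A$ is a path whose edges alternate between $F$ and $G$, and its other end lies in $A'$. The same holds with $A$ and $A'$ exchanged.
\end{proof}

\subsection{Construction of the Bijection}

We will construct bijections
$$\psi^\pm_{d,u}:\Sh^\pm(d,u)\to L^\pm(d,u)\qquad\text{for all }u\in\N^2\text{ and }d\gg u.$$
They determine bijections $\phi^\pm_{d,u}:\CG(d,u)\to\BL^\pm(d,u)$ as follows.

\begin{defn}\label{defn: phi}
Let $d\gg 0$, $u_1<d_1$, and $\omega\in\CG(d,u)$. Then $\phi^-_{d,u}(\omega)$ is obtained from $\psi^-(\omega^-)$ by replacing its last list with $\bt^-(\omega)$. For $u_2<d_2$, the map $\phi^+_{d,u}$ is defined in the same way from $\psi^+$ and the free vertical edges.
\end{defn}

To see that this makes sense, let $u'=u-(0,j)$. Both $\Sh^-(d,u')$ and $L^-(d,u')$ are empty unless $u'=0$ or $u'\prec d$, and in that case $u'\ll d$ by Lemma \ref{lem: sign}. The last list of an element of $\BL^-(d,u)$ has length $d_1-u_1$. So $\phi^-_{d,u}$ is a bijection by \eqref{eq: erase}. For $d\gg u$ we put
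$$\kappa_{d,u}=\phi^+_{d,u}\circ(\phi^-_{d,u})^{-1}:\BL^-(d,u)\to\BL^+(d,u).$$

The construction of $\psi^\pm_{d,u}$ is by recursion on $u_1+u_2$, for all $d$ at once. For $u=0$ all the sets have one element. For $u=(k,0)$ with $k>0$, the sets $\Sh^+(d,u)$ and $L^+(d,u)$ are empty, and every grading of degree $u$ lies in $\Sh^-(d,u)$. The map $\psi^-_{d,u}$ writes its $d_2$ vertical values, in order, as the list at the wall $(1,0)$. The case $u=(0,k)$ is the transpose.

Now fix $u=kw\gg0$ with $w\in W$. For each $d\gg u$, the maps of smaller degree already give, through Definition \ref{defn: phi}, bijections
$$\dot\phi^\pm_d:\CG(d,u)\setminus\Sh^\pm(d,u)\longrightarrow\BL^\pm(d,u)\setminus L^\pm(d,u).$$
If $u\preceq d$, then $\Sh^+(d,u)$ is empty by Corollary \ref{cor: support}, and $L^+(d,u)$ is empty by the definition of $R^+(d)$. In that case $\dot\phi_d^+$ is a bijection $\CG(d,u)\to\BL^+(d,u)$. Likewise, $\dot\phi_d^-$ is a bijection $\CG(d,u)\to\BL^-(d,u)$ if $u\succeq d$.

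So one of the two signs is always finished, and we must pass to the other. Steps 1 to 3 produce an auxiliary bijection
$$\lambda_d:\BL^-(d,u)\to\BL^+(d,u)$$
for every $d\gg u$, and Step 4 uses it to define $\psi^\pm_{d,u}$.

\medskip\noindent\textbf{Step 1: two special paths.}
Let $E=E_{2k+2}$ and $E'=E_{2k+3}$, and let $d\in\{E,E'\}$. By Lemma \ref{lem: EN}(b), the nontrivial entries of an element of $L^-(d,u)$ lie on walls $\preceq w$. Their degrees add up to $kw$, so they all lie on the wall $w$. The list there has length $w\wedge d=1$. Thus $L^-(d,u)$ is the set of tight gradings of degree $u$, and Proposition \ref{prop: tight} identifies it with $\Sh^-(d,u)$.

Together with $\dot\phi_d^-$, this gives a bijection $\chi:\CG(d,u)\to\BL^-(d,u)$. Since $u\prec d$, we may set $\lambda_d=\dot\phi^+_d\circ\chi^{-1}$.

\medskip\noindent\textbf{Step 2: sums and differences.}
Let $(a,D)$ be admissible. In Proposition \ref{prop: product}, separate the terms $s=u$ and $s=0$ on the left and the term with $\deg\beta=0$ on the right:
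$$\mu^\pm:\BL^\pm(a,u)\sqcup\BL^\pm(D,u)\sqcup X^\pm\longrightarrow\BL^\pm(a+D,u)\sqcup Y^\pm.$$
The remaining terms involve only smaller degrees. So the maps $\kappa_{a,s}\times\kappa_{D,u-s}$ give a bijection $\kappa_X:X^-\to X^+$, and the maps $\kappa_{d_\beta,u_\beta}$ give a bijection $\kappa_Y:Y^-\to Y^+$. If $\lambda_a$ and $\lambda_D$ are known, we can define
\begin{equation}\label{eq: sum}
\lambda_{a+D}=\big(\mu^+\circ(\lambda_a\sqcup\lambda_D\sqcup\kappa_X)\circ(\mu^-)^{-1}\big)\ominus\kappa_Y.
\end{equation}
If $\lambda_{a+D}$ and $\lambda_D$ are known, we can define
\begin{equation}\label{eq: difference}
\lambda_a=\big((\mu^+)^{-1}\circ(\lambda_{a+D}\sqcup\kappa_Y)\circ\mu^-\big)\ominus(\lambda_D\sqcup\kappa_X).
\end{equation}

\medskip\noindent\textbf{Step 3: all paths.}
We have $E'\wedge E=w\wedge E=1$, so $E$ and $E'$ form a basis of $\Z^2$. The nonzero lattice points of the cone they span form the set $\Lambda=(\N E+\N E')\setminus\{0\}$. All of them are $\gg u$, so this cone contains no element of $W_u$. Hence $(a,D)$ is admissible whenever $a\gg u$ and $D,a+D\in\Lambda$.

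Write $d\gg u$ as $d=iE+jE'$ with $i,j\in\Z$.
\begin{itemize}
\item If $d\in\Lambda$, we use recursion on $i+j$, starting from Step 1. For $i+j\geq2$, take $a=E$ if $i>0$ and $a=E'$ otherwise, and apply \eqref{eq: sum} with $D=d-a$.
\item If $d\notin\Lambda$, then one of $i,j$ is negative and the other is positive. Take $D=-iE$ if $i<0$, and $D=-jE'$ if $j<0$. Then $D,d+D\in\Lambda$, and we apply \eqref{eq: difference} with $a=d$.
\end{itemize}

\medskip\noindent\textbf{Step 4: return to gradings.}
For $d\gg u$, set
$$\psi^-_{d,u}=(\lambda_d^{-1}\circ\dot\phi_d^+)\ominus\dot\phi_d^-\quad\text{if }u\prec d,\qquad\qquad
\psi^+_{d,u}=(\lambda_d\circ\dot\phi_d^-)\ominus\dot\phi_d^+\quad\text{if }u\succ d.$$
In each formula the map in parentheses is a bijection $\CG(d,u)\to\BL^\pm(d,u)$. So Lemma \ref{lem: subtract} gives a bijection $\Sh^\pm(d,u)\to L^\pm(d,u)$. In all other cases both sets are empty. This completes the recursion.

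\subsection{Proof of Consistency}

We now identify the diagram in which our broken lines live. The result is the tight grading formula of Burcroff, Lee, and Mou \cite[Theorem 1.2]{BLM2}, obtained here from the bijection.

\begin{prop}\label{prop: consistent}
The diagram $\frakD^\calT$ is consistent, so $\frakD^\calT=\frakD$.
\end{prop}
\begin{proof}
Fix $u\gg0$, and work modulo the ideal $(x_1^{u_1+1},x_2^{u_2+1})$ of the power series ring. Then only the walls in $W_u$ act. Take $E,E'$ as in Step 1. Let $\theta^-$ and $\theta^+$ be the products of the wall-crossing automorphisms along the clockwise and counterclockwise arcs from $-E$ to $Q$.

For $d\in\{E,E'\}$, these arcs cross the walls of $R^\mp(d)\cap W_u$ in order, the clockwise arc following $R^-(d)$. Apply the automorphisms to $x^{-d}$ one at a time. By Lemma \ref{lem: sign}, crossing the wall $w'$ multiplies each surviving term $x^{-v}$ by $f_{w'}^{|w'\wedge v|}$. Therefore
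$$x^d\,\theta^\pm(x^{-d})\equiv\sum_{0\leq s\leq u}\ \sum_{\beta\in\BL^\pm(d,s)}\wt(\beta)\,x^s.$$
The bijections $\kappa_{d,s}$ show that the right side is the same for both signs. The maps $d\mapsto x^d\theta^\pm(x^{-d})$ are homomorphisms from $\Z^2$ to the group of units, and they agree on the basis $E,E'$. So they agree on all of $\Z^2$, and a loop around the origin acts trivially to this order. As $u$ is arbitrary, the diagram is consistent.
\end{proof}

\subsection{From Gradings to Broken Lines}

\begin{thm}\label{thm: main}
For every $d\in\Z^2$ and every generic $Q\gg0$, the construction gives a bijection $\Phi$ from the compatible gradings on $\calP([d]_+)$ to the decorated broken lines of $\frakD$ with initial exponent $-d$ and endpoint $Q$. It preserves degree and weight. For each broken line $\gamma$,
$$\sum_{\omega\,:\,\Phi(\omega)\text{ decorates }\gamma}\wt(\omega)=\wt(\gamma).$$
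In particular, each broken line $\gamma$ of $\frakD_{b,c}$ receives exactly $\wt(\gamma)$ compatible pairs.
\end{thm}
\begin{proof}
Suppose $d\gg0$, and fix a degree $u$. For $u=d$ there are no broken lines and, by Corollary \ref{cor: support}(b), no compatible gradings. Suppose $Q\wedge(d-u)<0$. If $u_1\geq d_1$, this inequality forces $u_2>d_2$, and both sets are empty by Corollary \ref{cor: support}(b) and Proposition \ref{prop: itinerary}. If $u_1<d_1$, take $\Phi=\phi^-_{d,u}$. When $Q\wedge(d-u)>0$, transpose and take $\Phi=\phi^+_{d,u}$. The claims follow from Propositions \ref{prop: itinerary} and \ref{prop: consistent}.

Suppose $d_1\leq0<d_2$. The velocity of a broken line never has positive first coordinate, so the line stays in the open right half-plane. It crosses only the positive $x$-axis, does so once, and is determined by its bend there. A decoration is a list in $\calT_{(1,0)}^{d_2}=\N^{d_2}$. Every grading of $\calP(0,d_2)$ is compatible, and $\Phi$ lists its values. The case $d_2\leq0<d_1$ is the transpose. If $d\leq0$, the path is empty, and the only broken line has no bends and stays in the first quadrant.

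For the last assertion, set $p_{1,b}=p_{2,c}=1$ and all other indeterminates to $0$.
\end{proof}

Summing over $\gamma$ and using Theorem \ref{thm: LLZ} proves Theorem \ref{thm: CGM}.

\begin{exmp}
Let $b=c=3$, $d=(7,8)$, and $u=(6,3)$. The element $x[d]$ is not a cluster monomial. Erasing free vertical edges shows that there are $7\binom52=70$ compatible pairs of degree $u$. If $Q$ has slope greater than $5$, then $\Phi$ distributes them among three clockwise broken lines.
\begin{center}
\begin{tabular}{ccc}
walls with a bend & lengths of the lists & size of the fiber\\ \hline
$(2,1)$ & $9$ & $9\cdot3=27$\\
$(1,1),\ (1,0)$ & $1,\ 5$ & $3\cdot5=15$\\
$(1,0),\ (0,1)$ & $8,\ 1$ & $\binom82=28$
\end{tabular}
\end{center}
The first two lines bend inside the Badlands, and the factors $3$ count tight gradings as in Example \ref{exmp: tight}. The last fiber consists of the pairs in which the edge of $S_1$ is free.
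\end{exmp}

\section{Quantum Weights}\label{sec: quantum}

\subsection{Quantum Weighting on Compatible Pairs}

We use the basis $X^m$ of the quantum torus with $X^mX^{m'}=q^{m\wedge m'}X^{m+m'}$. In the quantum scattering diagram of $\calA_q(b,c)$, the wall $w$ acts by conjugation by a series $G_w(X^w)^{\pm1}$. Put $F_w(z)=G_w(qz)/G_w(q^{-1}z)$. The initial walls have $F_{(1,0)}=1+z^b$ and $F_{(0,1)}=1+z^c$, and consistency determines the others.

If $n=w\wedge m\geq0$, the coefficient of $X^{m+kw}$ in $G_w(X^w)X^mG_w(X^w)^{-1}$ is
\begin{equation}\label{eq: q bend}
[z^k]\,\frac{G_w(q^nz)}{G_w(q^{-n}z)}=[z^k]\prod_{j=1}^nF_w(q^{2j-n-1}z).
\end{equation}
A bend by $kw$ at velocity $v$ contributes the factor \eqref{eq: q bend} with $n=|w\wedge v|$. The \emph{quantum weight} $\wt_q(\gamma)$ is the product of these factors. Proposition \ref{prop: itinerary} holds unchanged with these factors in place of the classical ones.

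\begin{thm}[{\cite{DM} for $b=c$; \cite[Proposition 5.1]{Tang} in general}]\label{thm: q positivity}
If $b\mid c$ or $c\mid b$, then $F_w\in\N[q^{\pm1}][[z]]$ for every $w\in W$.
\end{thm}

Assume $b\mid c$ or $c\mid b$. Setting $q=1$ gives a consistent diagram, which must be $\frakD_{b,c}$. So by Proposition \ref{prop: consistent}, the coefficient $[z^k]F_w$ is a sum of powers of $q$, with one summand for each element of $\calT_w$ of degree $kw$ whose weight is a monomial in $p_{1,b},p_{2,c}$.

\begin{defn}\label{defn: wq}
Order these elements lexicographically by their values, and order the summands by weakly increasing exponent. Let $\epsilon(\tau)$ be the exponent in the same position as $\tau$. For a list $\bt=(\tau_1,\dots,\tau_n)$ with $\deg\tau_j=k_jw$, put
$$\epsilon(\bt)=\sum_{j=1}^n\big(\epsilon(\tau_j)+(2j-n-1)k_j\big).$$
For the fixed endpoint $Q$, the \emph{quantum weight} $w_q(S_1,S_2)$ is the sum of $\epsilon(\bt)$ over the lists of $\Phi(S_1,S_2)$.
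\end{defn}

The numbers $\epsilon(\tau)$ are chosen once for each wall, independently of $d$ and $Q$.

\begin{thm}\label{thm: quantum}
Suppose $b\mid c$ or $c\mid b$. For every $d\in\Z^2$ and every broken line $\gamma$ with initial exponent $-d$ and endpoint $Q$,
$$\sum_{(S_1,S_2)\,:\,\Phi(S_1,S_2)\text{ decorates }\gamma}q^{w_q(S_1,S_2)}=\wt_q(\gamma).$$
Hence the quantum theta function equals $\sum q^{w_q(S_1,S_2)}X^{-d+(b|S_2|,\,c|S_1|)}$, summed over all compatible pairs on $\calP([d]_+)$.
\end{thm}
\begin{proof}
Expanding the product in \eqref{eq: q bend} gives the sum of $q^{\epsilon(\bt)}$ over the lists $\bt$ of length $n$ and degree $kw$. A decoration of $\gamma$ is an independent choice of such a list at each bend. By Theorem \ref{thm: main}, each decoration comes from exactly one compatible pair.
\end{proof}

\subsection{The Remaining Cases}

Failure of quantum positivity outside the skew-symmetric case was observed in \cite{LLRZ} and studied for scattering diagrams by Nakanishi \cite{Nak}. A short computation of the same kind shows that the divisibility hypothesis cannot be weakened.

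\begin{thm}\label{thm: sharp}
Suppose $b\nmid c$ and $c\nmid b$. For every generic $Q\gg0$, some broken line ending at $Q$ has a negative coefficient in its quantum weight. The corresponding theta function therefore admits no $q$-weighted bijection.
\end{thm}
\begin{proof}
Let $g=\gcd(b,c)$ and $w=(b/g,c/g)$, so that $w_1,w_2\geq2$. Write $\{n\}=q^n-q^{-n}$ and $\rho=[z^g]F_w$. All bends lie in $\N(b,0)+\N(0,c)$, so the only ones of degree at most $(b,c)$ are $(b,0)$, $(0,c)$, and $(b,c)$.

Take $d=E_N$ with $N>g$, and transport $X^{-d}$ along the two routes. By consistency, the coefficients of $X^{-d+(b,c)}$ agree:
$$\rho+\frac{\{bd_2\}}{\{b\}}\frac{\{c(d_1-b)\}}{\{c\}}=\frac{\{cd_1\}}{\{c\}}\frac{\{b(d_2-c)\}}{\{b\}}.$$
We have $bd_2-cd_1=g$ and the identity $\{i\}\{j-l\}-\{j\}\{i-l\}=\{l\}\{j-i\}$. It follows that $\rho=\{bc\}\{g\}/(\{b\}\{c\})$. With $t=q^{2g}$, this is a power of $q$ times
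$$\frac{(1-t^{gw_1w_2})(1-t)}{(1-t^{w_1})(1-t^{w_2})}=1-t+O(t^2),$$
so $\rho$ has a negative coefficient.

Now take $N$ large. Let $d=Nw+e$ if $Q$ is steeper than $w$, and $d=Nw-e$ otherwise. By Proposition \ref{prop: itinerary}, there is a broken line ending at $Q$ whose only bend is by $gw$. Since $|w\wedge d|=1$, its quantum weight is $\rho$, which is not a sum of powers of $q$.
\end{proof}

It remains open to define $\epsilon(\tau)$ directly from the graded path. Any such statistic could replace the ordering in Definition \ref{defn: wq} with no other change.

\end{document}
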